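\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\Enc}{\mathrm{Enc}}

\title{Decoding Erasures up to Capacity in Linear Time\\ with Small Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Expander-based codes come within $\eps$ of the Singleton bound by cutting each symbol, or packet, into pieces that are handed to different local codes. This method needs packets of $\Omega(1/\eps^2)$ bits, even for erasures. We give two constructions that go below this barrier. For every fixed $p\in(0,1)$, both have rate $1-p-\eps$, and both are encoded, and decoded from any $p$ fraction of erasures, in deterministic linear time.
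\begin{itemize}
\item The first is explicit, has packets of $O(1/\eps)$ bits, and is list decoded with lists of constant size.
\item The second is sampled at random, has packets of $O(\log(1/\eps)/\eps)$ bits, and is uniquely decoded, for every message and every erasure pattern.
\end{itemize}
The first construction lets each local code use a small fraction of a bit from a packet. The second lifts a sparse binary code to the integers, where local search can replace Gaussian elimination.
\end{abstract}

\section{Introduction}

The distance amplification of Alon, Edmonds and Luby (AEL)~\cite{AEL95,AL96} is the standard way to combine an almost optimal rate with fast algorithms. It was introduced for erasures, and it gives codes of rate $1-p-\eps$ that recover from any $p$ fraction of them in linear time. Guruswami and Indyk~\cite{GI05} extended it to unique decoding from errors. More recently, Jeronimo, Mittal, Srivastava and Tulsiani~\cite{JMST25} showed that these codes achieve list decoding capacity, and Srivastava and Tulsiani~\cite{ST25} list decoded them in near-linear time.

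\paragraph{The size of a packet.}
All of these results pay for their speed with the alphabet. The packets have $O(\eps^{-4}\log(1/\eps))$ bits in~\cite{AL96,GI05}, and $O(\eps^{-3}\log(1/\eps))$ bits in the refinement of Roth and Skachek~\cite{RS06}. The instantiation in~\cite{ST25} uses $O(\eps^{-22})$ bits. A random code reaches the same rate and distance with $O(1/\eps)$ bits, but has no known linear-time decoder.

\paragraph{The sampling barrier.}
Part of this gap is inherent in the method. An AEL packet consists of $D$ pieces, which belong to $D$ different local codes, and almost every local code must see a $p\pm\eps$ fraction of erasures. An adversary can always create deviations of order $1/\sqrt D$. Each piece takes at least one bit, so a packet has $\Omega(1/\eps^2)$ bits, whatever graph and local codes are used. Proposition~\ref{prop:barrier} makes this precise. In this work we ask whether linear-time decoding is possible below that size.

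\subsection{Our results}

Throughout, $p\in(0,1)$ is fixed, and the constants in $O(\cdot)$ may depend on it.

\begin{theorem}[List decoding]\label{thm:list}
For every sufficiently small $\eps>0$ there is an explicit family of codes of rate at least $1-p-\eps$, with packets of $O(1/\eps)$ bits, that can be encoded in time $O_\eps(n)$ and list decoded from any $pn$ erasures in deterministic time $O_\eps(n)$. The lists have size $O_\eps(1)$.
\end{theorem}

In other words, these codes lose only a constant number of bits per packet, however long the packets are. If the encoder may toss coins, the list can be reduced to a single message, even against an adversary who sees the codeword (Corollary~\ref{cor:coins}). The next theorem gives unique decoding with no coins at all once the code is fixed.

\begin{theorem}[Unique decoding]\label{thm:unique}
For every sufficiently small $\eps>0$ and all large $n$, one can sample in polynomial time a code of length $n$ and rate at least $1-p-\eps$, with packets of $b=O(\log(1/\eps)/\eps)$ bits, for which the following holds with probability at least $1-2^{1-n}$. Every message can be encoded, and recovered from any $pn$ erasures, in deterministic time $2^{O(b)}\cdot n$.
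\end{theorem}

In particular, the codes of Theorem~\ref{thm:unique} have relative distance greater than $p$. Their packet size is within a factor $O(\log(1/\eps))$ of the one given by the Gilbert--Varshamov bound.

\paragraph{What is not achieved.}
These results fall short of the main goals of the area. They concern erasures, and we do not obtain the same packet size for list decoding from errors. They also leave open polynomial-time list decoding of binary codes up to capacity; see~\cite{Sil26} for a recent subexponential algorithm. We make no attempt to control the dependence on $\eps$ of the time and list size in Theorem~\ref{thm:list}.

\subsection{Technical overview}

\paragraph{Hints.}
A string of $Kn$ bits can be protected against erasures by a code of fixed low rate, at a cost of $O(K)$ bits per packet. We call such a string a \emph{hint}, and treat it as known to the decoder. Both constructions recover most of the message from the main part of the packets, and use a hint to finish.

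\paragraph{Pieces smaller than a bit.}
In the first construction, a local code writes nothing into a packet. It only \emph{forbids} one of the $s$ values that the packet can still take. This uses up $\ln\frac{s}{s-1}\approx 1/s$ nats of the packet. A receiver who sees the packet learns that one particular value was not forbidden, which is worth the same amount. So $D=\sqrt s$ local codes can share a packet, with sampling error $1/\sqrt D$, while using far less than one bit in total. We repeat this in phases as $s$ decreases. A phase wastes an $s^{-\Omega(1)}$ fraction of what it uses, and the total waste is $\int s^{-\Omega(1)}\,ds/s=O(1)$.

\paragraph{Lifting to the integers.}
A random sparse binary matrix has almost full rank on every set of $k$ rows, where $k$ is the number of columns. The difficulty is to solve the resulting linear systems quickly. In the second construction we view the message as a vector of $r$-bit integers and compute the same sparse sums over $\mathbb Z$. This costs only a few carry bits. A minor that is nonzero modulo $2$ has absolute value at least $1$, and this forces almost all singular values to be bounded away from zero. A hint takes care of the remaining directions. Decoding is then a least-squares problem that needs to be solved only to constant accuracy per coordinate, and local search does this in linear time.

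\subsection{Related work}

List decoding from erasures was studied systematically by Guruswami~\cite{Gur03}. Random linear codes achieve its capacity even over $\F_2$, with decoding by linear algebra, so the point of Theorem~\ref{thm:list} is its running time together with explicitness. Algebraic geometry codes approach the Singleton bound over alphabets of size $\mathrm{poly}(1/\eps)$~\cite{TVZ82}, but we know of no linear-time decoder for them. Chen, Cheraghchi and Shagrithaya~\cite{CCS25} give strongly explicit nearly MDS codes with quasi-linear erasure decoding and packets of $\mathrm{poly}(1/\eps)$ bits.

Linear-time list recovery from erasures is due to Hemenway and Wootters~\cite{HW18}; see also~\cite{RWZ21}. Lemma~\ref{lem:stitch} is their argument, adapted to syndromes. Sending the syndromes of a Tanner code separately, to obtain fast encoding, follows~\cite{Spi96,RS06}.

Splitting a channel into many weak ones is the rate splitting of Rimoldi and Urbanke~\cite{RU96}. The channel that excludes one input value was considered by Elias~\cite{Eli88}, and superimposed constraints that the true message always satisfies appear in the concurrent codes of Baird, Bahn and Collins~\cite{BBC07}. Bounding the number of small singular values of an integer matrix through a determinant is an idea of L\"uck~\cite{Luc94}. Our local search is a numerical analogue of the bit-flipping decoder of Sipser and Spielman~\cite{SS96}.

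\section{Preliminaries}

\subsection{Codes and erasures}

A code of length $n$ with packets of $b$ bits is an injective map from $\{0,1\}^{\rho bn}$ to $(\{0,1\}^b)^n$, where $\rho$ is its rate. An erasure decoder receives a set $S\subseteq[n]$ with $|S|\ge(1-p)n$, together with the packets in $S$. A list decoder must output a list containing every message consistent with them. Running times are for a RAM with words of $O(\log n)$ bits that is given the description of the code. A family is explicit if this description can be computed in deterministic polynomial time. We always take $n$ large in terms of the other parameters.

\subsection{Expander graphs}

An $(N,\Delta,\lambda)$-expander is a $\Delta$-regular bipartite multigraph with $N$ vertices on each side, whose biadjacency matrix has second singular value at most $\lambda\Delta$. Powers of the graphs of Gabber and Galil~\cite{GG81} give explicit examples for every square $N$, with a symmetric biadjacency matrix. The degree can be taken to be $\lambda^{-O(1)}$, or larger than any prescribed constant. The expander mixing lemma states that for sets $X,Y$ on opposite sides,
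\[
\Bigl|\,|E(X,Y)|-\tfrac{\Delta}{N}|X||Y|\,\Bigr|\le\lambda\Delta\sqrt{|X||Y|}.
\]

\begin{claim}\label{clm:core}
Let $\gamma\ge2\lambda$. Let $F$ be a nonempty set of edges such that every vertex touched by $F$ meets at least $\gamma\Delta$ edges of $F$. Then $F$ touches at least $\gamma N$ vertices, and $|F|\ge\gamma^2N\Delta/2$.
\end{claim}
\begin{proof}
Let $X,Y$ be the touched vertices on the two sides, and put $g=\sqrt{|X||Y|}$. Then $\gamma\Delta g\le|F|\le\Delta g^2/N+\lambda\Delta g$. Hence $g\ge\gamma N/2$, which gives both statements.
\end{proof}

\subsection{Hints}

We use two known results. The first follows by running $O(K)$ copies of a linear-time erasure code of fixed rate in parallel.

\begin{fact}[\cite{AEL95,AL96}]\label{fact:hint}
For $K\ge1$, a string of $Kn$ bits can be explicitly encoded into $n$ packets of $O(K)$ bits so that it can be recovered from any $pn$ erasures. Encoding and decoding take time $O(Kn)$.
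\end{fact}

The second is the decoder for Tanner codes with Reed--Solomon local codes, applied to a coset. The sketch is the list of local syndromes.

\begin{fact}[\cite{SS96,Zem01,RS06}]\label{fact:sketch}
There is an absolute constant $c\in(0,1)$ such that the following holds for every small $\eta>0$ and every field $\F$ of size at least $\eta^{-1/c}$. Every $x\in\F^k$ has an explicit sketch of $O(\eta k)$ field elements, such that $x$ can be recovered from its sketch and any word that differs from $x$ in at most $c\eta^2k$ places. Sketching and recovery take $\mathrm{poly}(1/\eta)\cdot k$ field operations.
\end{fact}

\section{The Sampling Barrier}

We first record the limit of the AEL method, for $p=1/2$. The argument is the usual lower bound for samplers. The hypothesis on the blocks holds for an AEL code of rate at most $1/2$ whose outer code has rate at least $1-\eps$.

\begin{proposition}\label{prop:barrier}
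Fix an alphabet $\Gamma$ and an integer $D$, and consider codes $\mathcal C\subseteq(\Gamma^D)^n$ of rate at least $1/2-\eps$, for even $n\to\infty$. Suppose the $nD$ pieces are partitioned into blocks of bounded size, each with at most one piece from any packet, and that $\mathcal C$ takes at most $|\Gamma|^{(1/2+\eps)|B|}$ values on each block $B$. If $\mathcal C$ has lists of size $2^{o(n)}$ for $n/2$ erasures, then $D\ge1/(128\eps^2)$.
\end{proposition}
\begin{proof}
Identify a block with its set of packets. Give each block an independent random sign $g_B$. Let $\chi_i$ be the sign of $\sum_{B\ni i}g_B$, with ties broken by fair coins, and write $\chi(B)=\sum_{i\in B}\chi_i$. By Khintchine's inequality,
\[
\E\sum_B|\chi(B)|\ \ge\ \E\sum_Bg_B\chi(B)\ =\ \sum_i\E\Bigl|\sum_{B\ni i}g_B\Bigr|\ \ge\ n\sqrt{D/2}.
\]
Each $\chi_i$ is unbiased and is correlated with boundedly many others, so $\E|\sum_i\chi_i|=O(\sqrt n)$. After changing $o(n)$ signs in a suitable outcome, we get a balanced $\chi$ with $\sum_B|\chi(B)|\ge n\sqrt{D/2}-o(n)$. For $S=\{i:\chi_i=1\}$ we have
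\[
\min\{|B|/2,|B\cap S|\}+\min\{|B|/2,|B\setminus S|\}=|B|-|\chi(B)|/2.
\]
Sum this over $B$. It follows that on one of $S$ and its complement, $\mathcal C$ takes at most $|\Gamma|^{\theta nD}$ values, where $\theta=\frac12+\eps-\frac1{4\sqrt{2D}}+o(1)$. Since the lists have size $2^{o(n)}$, we need $2\eps\ge1/(4\sqrt{2D})$.
\end{proof}

\section{List Decoding by Forbidding Values}

\subsection{Partitions and local lists}

\begin{lemma}\label{lem:partitions}
For every $D\ge2$ there are arbitrarily large $w$ with the following property. For every square $N$ and $n=Nw$, there are $D$ explicit partitions of $[n]$ into $N$ blocks of size $w$, such that for every $S\subseteq[n]$ and $\sigma>0$, at most $N/(2\sigma^2)$ of the $DN$ blocks $B$ satisfy $|B\cap S|/w<|S|/n-\sigma$.
\end{lemma}
\begin{proof}
Take an $(N,\Delta,1/D)$-expander and view its symmetric biadjacency matrix as a graph on $N$ vertices. Identify $[n]$ with the walks $(v_1,\dots,v_D)$, so that $w=\Delta^{D-1}$. The $j$-th partition groups the walks by $v_j$.

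Use the uniform measure on walks. Let $f=\mathbf 1_S-|S|/n$, let $f_j=\E[f\mid v_j]$, and let $V=\sum_j\|f_j\|^2$. Expansion gives $|\langle f_j,f_{j'}\rangle|\le\|f_j\|\|f_{j'}\|/D$ for $j\ne j'$, so $\|\sum_jf_j\|^2\le2V$. Therefore
\[
V=\Bigl\langle f,\sum_jf_j\Bigr\rangle\le\|f\|\sqrt{2V},
\]
and $V\le2\|f\|^2\le1/2$. Each block in the statement contributes more than $\sigma^2/N$ to $V$.
\end{proof}

The local codes are decoded from statements of the form ``this coordinate is not $a_i$''.

\begin{lemma}\label{lem:inner}
Let $s\ge2$, let $0<\sigma<(1-p)/2$, and put $\ell=\lceil s\ln(s+1)/\sigma\rceil$. For every $w$ and every set $\Sigma$ with $\ln|\Sigma|\le(1-p-2\sigma)w/s$, there is a map $\Enc:\Sigma\to[s]^w$ with the following property. For every $T\subseteq[w]$ with $|T|\ge(1-p-\sigma)w$ and every $a\in[s]^T$,
\[
\bigl|\{z\in\Sigma:\ \Enc(z)_i\ne a_i\text{ for all }i\in T\}\bigr|\le\ell.
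\]
\end{lemma}
\begin{proof}
Choose $\Enc$ uniformly at random. A given $z$ lies in the set with probability $(1-1/s)^{|T|}\le e^{-(1-p-\sigma)w/s}$. There are at most $(s+1)^w$ pairs $(T,a)$. So the property fails with probability at most $(s+1)^we^{-(\ell+1)\sigma w/s}<1$.
\end{proof}

It is important that $\ell$ does not depend on $w$.

\subsection{Picking from local lists}

\begin{lemma}[following~\cite{HW18}]\label{lem:stitch}
For every $\delta\in(0,1/2]$ and $\ell\ge1$ there are constants $b_0,L_0$ with the following property. Let $\Sigma=\F_{2^b}$ for a fixed $b\ge b_0$, and let $M$ be large. There is an explicit map $\sk$ from $\Sigma^M$ to strings of at most $32\delta M$ symbols of $\Sigma$, computable in linear time. Given $\sk(z)$ and sets $X_j\ni z_j$, all but $\delta^3M/16$ of which have size at most $\ell$, one can find in linear time at most $L_0$ words, one of which is $z$.
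\end{lemma}
\begin{proof}
Put $L=\lceil2\ell/\delta\rceil+3$, $K=L^L$ and $\gamma=\delta^2/(16K)$. Take an $(N,\Delta,\gamma/2)$-expander with $\Delta\ge1/\delta$ whose edge set $E$ satisfies $M\le|E|\le2M$. Write $z$ on the edges, padded with known zeros. Let $t=\lceil\delta\Delta\rceil$ and $Q=|\Sigma|$, and choose $b_0$ so that $Q\ge\max\{\Delta,\ell^{1/\delta}\}$.

\emph{The sketch.} A \emph{box} is a product set in $\Sigma^\Delta$ in which at most $t$ factors equal $\Sigma$ and the others have size at most $\ell$. There are at most $Q^{2\ell\Delta}$ nonempty boxes, and each has at most $Q^t\ell^\Delta\le Q^{2t}$ elements. A random function $h:\Sigma^\Delta\to\Sigma^{3t}$ is constant on some $L+1$ elements of some box with probability at most
\[
Q^{2\ell\Delta}\,Q^{2t(L+1)}\,Q^{-3tL}<1.
\]
By exhaustive search, fix an $h$ for which this does not happen. At every vertex, the sketch records the value of $h$ on the incident edges, and their syndrome under a Reed--Solomon code with $t$ checks. Its length is $8Nt\le16\delta|E|\le32\delta M$.

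\emph{Local lists.} Call a vertex \emph{good} if at most $\delta\Delta$ of its edges have a set of size greater than $\ell$. Each side has at most $\delta^2N/16$ vertices that are not good, so at most $\delta^2|E|/8$ edges have such an endpoint. At a good vertex $v$, let $\Lambda_v$ be the set of local words consistent with the sets $X_j$ and with the value of $h$. It contains the true local word, and $|\Lambda_v|\le L$.

Each edge at $v$ partitions $\Lambda_v$ according to the value on that edge. Call this partition the \emph{type} of the edge at $v$. There are at most $K$ types. The true value on one edge at $v$ determines the true values on all edges of the same type at $v$.

\emph{Propagation.} Form a graph whose nodes are the pairs (good vertex, type). Each edge of $E$ with two good endpoints joins the two corresponding nodes. Repeatedly delete nodes of degree less than $\gamma\Delta$. This removes at most $2NK\gamma\Delta=\delta^2|E|/8$ edges. By Claim~\ref{clm:core}, every remaining connected component has at least $\gamma N$ nodes, so there are at most $2K/\gamma$ components.

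In each component, choose a node, guess the local word at its vertex, and propagate the values along edges. There are at most $L_0=L^{\lceil2K/\gamma\rceil}$ guesses. The correct one determines $z$ outside a set of at most $\delta^2|E|/4$ edges.

\emph{Completion.} While some vertex has between $1$ and $t$ unknown edges, fill them in from its syndrome. If this stopped with unknown edges left, Claim~\ref{clm:core} would show that there are at least $\delta^2|E|/2$ of them, which is impossible. Each step above takes linear time when implemented with a queue.
\end{proof}

On inputs that violate the promise, we stop this algorithm at the same time bound and keep at most $L_0$ outputs.

\subsection{The code and the list decoding algorithm}

Let $s_*$ be a constant such that $3s_*^{-1/12}\le1/2$ and $4s_*^{-1/8}\le1-p$. Given an integer $r$ with $2^r\ge s_*$, define
\[
s_1=2^r,\qquad D_t=\lfloor\sqrt{s_t}\rfloor,\qquad s_{t+1}=s_t-D_t,\qquad \sigma_t=s_t^{-1/8},\qquad\delta_t=3s_t^{-1/12}.
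\]
The \emph{phases} are $t=1,\dots,T$, where $T$ is the last index with $s_T\ge s_*$. Let $\ell_t$ be the list size in Lemma~\ref{lem:inner} for $(s_t,\sigma_t)$.

Take $D_1$ partitions from Lemma~\ref{lem:partitions}, and set
\[
b_t=\Bigl\lfloor\frac{(1-p-2\sigma_t)w}{s_t\ln2}\Bigr\rfloor,\qquad\Sigma_t=\F_{2^{b_t}}.
\]
Choose $w$ so large that, for every $t$, the number $b_t$ is at least the constant $b_0$ of Lemma~\ref{lem:stitch} for $(\delta_t,\ell_t)$, and $b_t\ln2\ge(1-p-3\sigma_t)w/s_t$. Find the maps $\Enc_t:\Sigma_t\to[s_t]^w$ of Lemma~\ref{lem:inner} by exhaustive search. These choices do not depend on $n$.

Let $\mathcal B_t$ be the family of the $D_tN$ blocks in the first $D_t$ partitions. A message is a tuple $(z^1,\dots,z^T)$ with $z^t\in\Sigma_t^{\mathcal B_t}$. For $B\in\mathcal B_t$, we index the coordinates of $\Enc_t(z^t_B)$ by the positions in $B$.

\begin{algo}[Encoding]
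Start with $A_i=[2^r]$ for every position $i$. For $t=1,\dots,T$, do the following at every position $i$, where currently $|A_i|=s_t$.
\begin{itemize}
\item Each of the $D_t$ blocks $B\in\mathcal B_t$ containing $i$ marks the element of rank $\Enc_t(z_B^t)_i$ in $A_i$.
\item Delete the marked elements. If marks coincided, delete the smallest remaining elements until $|A_i|=s_{t+1}$.
\end{itemize}
The main part of packet $i$ is $c_i=\min A_i$. The hint consists of the sketches $\sk(z^1),\dots,\sk(z^T)$, where phase $t$ uses Lemma~\ref{lem:stitch} with $(\delta_t,\ell_t)$.
\end{algo}

\begin{algo}[List decoding]\label{alg:list}
The input is $S$, the values $(c_i)_{i\in S}$, and the hint. Start with the empty tuple as the only candidate. For $t=1,\dots,T$, process each candidate $(z^1,\dots,z^{t-1})$ as follows.
\begin{itemize}
\item Compute the sets $A_i$ at the start of phase $t$. Discard the candidate if $c_i\notin A_i$ for some $i\in S$. Otherwise let $a_i$ be the rank of $c_i$ in $A_i$.
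\item For each $B\in\mathcal B_t$, let $X_B=\{z\in\Sigma_t:\ \Enc_t(z)_i\ne a_i\text{ for all }i\in B\cap S\}$.
\item Apply Lemma~\ref{lem:stitch} to these sets and the $t$-th sketch. Extend the candidate by each of the outputs.
\end{itemize}
\end{algo}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:list} runs in time $O_r(n)$ and returns $O_r(1)$ candidates. They include every message consistent with its input.
\end{lemma}
\begin{proof}
There are $O_r(1)$ phases. Each takes linear time per candidate, and multiplies the number of candidates by $O_r(1)$.

Fix a consistent message, and suppose that its first $t-1$ components form a candidate. For this candidate the decoder computes the same sets $A_i$ as the encoder. The value $c_i$ was never marked, so $z_B^t\in X_B$ for every $B$. By Lemma~\ref{lem:inner}, $|X_B|\le\ell_t$ whenever $|B\cap S|\ge(1-p-\sigma_t)w$. By Lemma~\ref{lem:partitions}, the other blocks form a fraction of $\mathcal B_t$ that is at most
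\[
\frac1{2D_t\sigma_t^2}\le s_t^{-1/4}\le\frac{\delta_t^3}{16}.
\]
So Lemma~\ref{lem:stitch} returns $z^t$ among its outputs, and the claim follows by induction.
\end{proof}

\subsection{Instantiating the code}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
The intervals $(s_{t+1},s_t]$ are disjoint, and the $t$-th contains $D_t$ integers. Hence for every $\alpha>0$,
\begin{equation}\label{eq:sum}
\sum_tD_t\,s_t^{-1-\alpha}\le\sum_{j\ge1}j^{-1-\alpha}\le1+1/\alpha.
\end{equation}
We have $\ln\frac1{1-x}\le x+x^2$ for $0\le x\le1/2$, and $(D_t/s_t)^2\le D_ts_t^{-3/2}$. Therefore
\[
\sum_t\frac{D_t}{s_t}\ \ge\ \sum_t\ln\frac{s_t}{s_{t+1}}-3\ \ge\ r\ln2-\ln s_*-3.
\]
Using \eqref{eq:sum} with $\alpha=1/8$, the number of message bits per position is
\[
\sum_t\frac{D_tb_t}{w}\ \ge\ \frac1{\ln2}\sum_t(1-p-3\sigma_t)\frac{D_t}{s_t}\ \ge\ (1-p)r-O(1).
\]
Using \eqref{eq:sum} with $\alpha=1/12$, the number of hint bits per position is at most
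\[
\sum_t\frac{32\,\delta_tD_tb_t}{w}\ \le\ \frac{96}{\ln2}\sum_tD_t\,s_t^{-13/12}\ =\ O(1).
\]
Neither implied constant depends on $r$.

To make the encoding injective, the encoder runs Algorithm~\ref{alg:list} with $S=[n]$ and appends to the hint the index of its message in the output. This adds $O_r(1)$ bits in total. By Fact~\ref{fact:hint}, a packet has $r+O(1)$ bits, so the rate is at least $1-p-O(1/r)$. Take $r=\Theta(1/\eps)$ and apply Lemma~\ref{lem:correct}.
\end{proof}

\begin{corollary}\label{cor:coins}
With the rate and packet size of Theorem~\ref{thm:list}, there are an explicit randomized encoder and a deterministic decoder, both running in time $\widetilde O_\eps(n)$, with the following property. For every message, with probability at least $1-2^{-n}$ over the encoder's coins, the decoder returns that message for all patterns of at most $pn$ erasures simultaneously.
\end{corollary}
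\begin{proof}
Choose $m=2\cdot3^j\in[3n,9n]$, so that $\F_{2^m}=\F_2[Y]/(Y^m+Y^{m/2}+1)$. View the message as a polynomial of degree $O(r)$ over this field. Add to the hint a uniformly random point and the value of the polynomial there, which costs $O(1)$ bits per packet. The decoder keeps the candidates that have this value.

For a fixed message, the lists produced under all erasure patterns contain $O_r(2^n)$ messages in total, and they do not depend on the random point. Each wrong one is kept with probability $O(r)\cdot2^{-3n}$. A union bound completes the proof.
\end{proof}

\section{Unique Decoding over the Integers}

\subsection{The code}

Let $\eta>0$ be small, let $c$ be the constant of Fact~\ref{fact:sketch}, and set
\[
k=\lceil(1-p)n\rceil,\qquad r=\Bigl\lceil\frac{\log_2(1/\eta)}{\eta}\Bigr\rceil,\qquad Q=2^r,\qquad w=\Bigl\lceil\frac4{(1-p)\eta^2}\Bigr\rceil,\qquad\beta=c\eta^2.
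\]
We sample two independent integer matrices.

The matrix $G$ has size $n\times k$. Each row is independently the sum of $w$ independent, uniformly random standard basis vectors.

The matrix $H$ has size $m\times k$, where $m$ is a square with $16\eta k\le m\le17\eta k$. Divide the columns into $m$ groups of size at most $\lceil k/m\rceil\le2k/m$. Connect the rows to the groups by an $(m,\Delta,\sqrt{\beta/8})$-expander with $\Delta=\mathrm{poly}(1/\eta)$. The entries of a row in its neighboring groups are independent and uniform in $\{1,\dots,A\}$, and its other entries are zero. Here
\[
\kappa=\Delta\lceil k/m\rceil,\qquad A=\Bigl\lceil\frac{2916\,Q\kappa}{\beta\eta}\Bigr\rceil\cdot2^{\lceil n/(\eta k)\rceil+9}=2^{O(r)}.
\]
Every row and column of $H$ has at most $\kappa$ nonzero entries, so its operator norm is at most $\kappa A$.

A message is a vector $x\in\{0,\dots,Q-1\}^k$. The main part of packet $i$ is the integer $(Gx)_i\le wQ$. The hint consists of $Hx$ and the sketch of $x$ from Fact~\ref{fact:sketch}, where for the sketch we identify $\{0,\dots,Q-1\}$ with $\F_{2^r}$.

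For $S\subseteq[n]$, write $G_S$ for the rows of $G$ indexed by $S$. In this section, norms of vectors are Euclidean and not normalized.

\subsection{Approximate solutions are close to the message}

\begin{claim}\label{clm:rank}
With probability at least $1-2^{-n}$, for every $S$ of size $k$, the matrix $G_S$ has rank at least $(1-\eta)k$ modulo $2$.
\end{claim}
\begin{proof}
Let $W\subseteq\F_2^k$ be a subspace of codimension at least $\eta k$. There is a set $J$ of at least $\eta k$ standard basis vectors that are independent modulo $W$. A random row has no summand in $J$ with probability at most $e^{-\eta w}$. Otherwise, condition on which summands lie in $J$, and on all summands except the last of these. At most one choice for that summand puts the row in $W$. So the row lies in $W$ with probability at most $e^{-\eta w}+1/(\eta k)\le2e^{-\eta w}$.

Expose the rows of $G_S$ in order. If the final rank is less than $(1-\eta)k$, then more than $\eta k$ rows lie in the span of their predecessors while that span has codimension at least $\eta k$. A union bound over $S$ and over the set of these rows gives a failure probability of at most
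\[
2^n\cdot2^k\cdot(2e^{-\eta w})^{\eta k}\le8^ne^{-4n}\le2^{-n}.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:singular}
Let $\mu=(ew^2)^{-1/(2\eta)}$, and suppose that the conclusion of Claim~\ref{clm:rank} holds. For every $S$ of size $k$ there is a subspace $U_S\subseteq\R^k$ of dimension at most $2\eta k$ such that $\mathrm{dist}(z,U_S)\le\|G_Sz\|/\mu$ for all $z\in\R^k$.
\end{claim}
\begin{proof}
Let $U_S$ be the span of the right singular vectors of $G_S$ with singular value less than $\mu$. The distance bound is immediate. Let $a=k-\dim U_S$ and $k'=\lceil(1-\eta)k\rceil$. We may assume $a<k'$.

The matrix $G_S$ has an odd minor of order $k'$, so the product of its $k'$ largest singular values is at least $1$. The squares of all its singular values sum to at most $kw^2$. By the AM--GM inequality, the product of the $a$ largest is at most $(kw^2/a)^{a/2}\le(ew^2)^{k/2}$, and the last bound also holds for $a=0$. Hence
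\[
1\le(ew^2)^{k/2}\,\mu^{k'-a}.
\]
This says that $k'-a\le\eta k$, so $a\ge(1-2\eta)k$.
\end{proof}

The subspaces $U_S$ are small enough that $H$ can handle all of them at once. Put
\[
\rho=\frac{\beta\eta}{12\kappa A},\qquad\tau=\mu^2\rho^2=2^{-O(r)}.
\]

\begin{lemma}[Rigidity]\label{lem:rigid}
With probability at least $1-2^{1-n}$, the following holds for every $S$ of size $k$ and every $z\in[-Q,Q]^k$. If $\|G_Sz\|^2+\|Hz\|^2\le\tau k$, then at most $\beta k$ coordinates satisfy $|z_j|\ge1/2$.
\end{lemma}
\begin{proof}
Fix a matrix $G$ satisfying Claim~\ref{clm:rank}. Call $u\in\R^k$ \emph{spread} if at least $\beta k/2$ of its coordinates satisfy $|u_j|\ge1/4$.

Fix a spread $u$. Its large coordinates meet at least $\beta m/4$ groups. By the mixing lemma, at least $m/2$ rows of $H$ are adjacent to one of these groups. In such a row, condition on all entries except one at a large coordinate. At most $9$ values of that entry give $|(Hu)_i|\le1$. If $\|Hu\|^2\le m/4$, then this happens in at least $m/4$ of these rows. Therefore
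\[
\Pr\bigl[\|Hu\|^2\le m/4\bigr]\le2^m(9/A)^{m/4}\le2^{17\eta k}(9/A)^{4\eta k}.
\]

For each $S$, take a $\rho\sqrt k$-net of the ball of radius $Q\sqrt k$ in $U_S$, with at most $(3Q/\rho)^{2\eta k}$ points. The probability that some spread point of some net has $\|Hu\|^2\le m/4$ is at most
\[
2^{n+17\eta k}\Bigl(\frac{3Q}{\rho}\cdot\frac{81}{A^2}\Bigr)^{2\eta k}
=2^{n+17\eta k}\Bigl(\frac{2916\,Q\kappa}{\beta\eta A}\Bigr)^{2\eta k}\le2^{-n}.
\]
Assume that this event does not occur.

Let $z$ satisfy the hypothesis of the lemma. By Claim~\ref{clm:singular}, $z$ is within $\rho\sqrt k$ of its projection to $U_S$, and that projection has norm at most $Q\sqrt k$. So some net point $u$ has $\|u-z\|\le2\rho\sqrt k$. Then
\[
\|Hu\|\le\sqrt{\tau k}+2\kappa A\rho\sqrt k\le\eta\sqrt k\le\sqrt m/2,
\]
so $u$ is not spread. Moreover, $u$ and $z$ differ by more than $1/4$ in at most $64\rho^2k\le\beta k/2$ coordinates. Every coordinate with $|z_j|\ge1/2$ is one of these or has $|u_j|\ge1/4$, which proves the lemma.
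\end{proof}

\subsection{The decoding algorithm}

Keep exactly $k$ of the received packets, indexed by $S$. Let $M$ be the matrix obtained by stacking $G_S$ and $H$. The decoder knows $y=Mx$. Define
\[
f(v)=\|Mv-y\|^2,\qquad \nu_j=\|Me_j\|^2.
\]
We have $\sum_j\nu_j\le kw^2+m\kappa A^2=2^{O(r)}k$. We can therefore fix a step size $h$, with $1/h$ an integer of size $2^{O(r)}$, such that $hQ\sum_j\nu_j\le\tau k$ for every $S$.

\begin{algo}[Local search]\label{alg:search}
Start with $v=0$.
\begin{itemize}
\item While there is a coordinate $j$ with $\nu_j>0$ such that changing $v_j$ by $h$ or $-h$ keeps it in $[0,Q]$ and decreases $f$ by at least $h^2\nu_j$, make this change.
\item Round each coordinate of $v$ to the nearest element of $\{0,\dots,Q-1\}$.
\item Correct the result using the sketch of $x$ and Fact~\ref{fact:sketch}.
\end{itemize}
\end{algo}

\begin{lemma}\label{lem:search}
The loop in Algorithm~\ref{alg:search} can be run in time $2^{O(r)}n$, and it ends with $f(v)\le\tau k$.
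\end{lemma}
\begin{proof}
Maintain the residual $Mv-y$, the gradient $g=2M^{\mathsf T}(Mv-y)$, and a list of the coordinates that can be changed. Since
\[
f(v\pm he_j)-f(v)=\pm hg_j+h^2\nu_j,
\]
membership of $j$ in this list is determined by $v_j$, $g_j$ and $\nu_j$. All maintained quantities are integer multiples of $h$ with $O(r+\log n)$ bits.

Because $M$ is integral, its $j$-th column has at most $\nu_j$ nonzero entries. Each row has at most $\max\{w,\kappa\}$ of them. So a change at $j$ costs time $2^{O(r)}\nu_j$, and it decreases $f$ by at least $h^2\nu_j$. As $f\ge0$ and $f(0)\le2^{O(r)}n$, the total time is $2^{O(r)}n$.

Consider the final $v$ and a coordinate $j$ with $\nu_j>0$ and $v_j\ne x_j$. Let $\xi$ be the sign of $x_j-v_j$. Both $v_j$ and $x_j$ are multiples of $h$, so the step $\xi h$ stays in $[0,Q]$. It was not taken, which means that $\xi hg_j+h^2\nu_j>-h^2\nu_j$. Hence
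\[
g_j(v_j-x_j)=-\xi g_j\,|v_j-x_j|\le2h\nu_jQ.
\]
For every other coordinate, $g_j(v_j-x_j)=0$. Since $y=Mx$, summing over $j$ gives
\[
2f(v)=\langle g,v-x\rangle\le2hQ\sum_j\nu_j\le2\tau k.\qedhere
\]
\end{proof}

\subsection{Instantiating the code}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose that $G$ and $H$ satisfy Lemma~\ref{lem:rigid}, which happens with probability at least $1-2^{1-n}$. Fix any message $x$ and any pattern of at most $pn$ erasures. At least $k$ packets remain. The decoder recovers the hint by Fact~\ref{fact:hint} and runs Algorithm~\ref{alg:search}.

By Lemma~\ref{lem:search}, the vector $z=v-x\in[-Q,Q]^k$ satisfies $\|G_Sz\|^2+\|Hz\|^2\le\tau k$. By Lemma~\ref{lem:rigid}, rounding gives the correct value in all but $\beta k$ coordinates. Fact~\ref{fact:sketch} then recovers $x$. Encoding and decoding take time $2^{O(r)}n$.

The main part of a packet has $r+O(\log(1/\eta))$ bits. The vector $Hx$ takes $O(m\log(\kappa AQ))=O(\eta rk)$ bits, and so does the sketch. Thus the hint has $O(n\log(1/\eta))$ bits, and a complete packet has $b=r+O(\log(1/\eta))=(1+O(\eta))\,r$ bits. The rate is
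\[
\frac{kr}{nb}\ge1-p-O(\eta).
\]
Taking $\eta$ to be a small constant multiple of $\eps$ gives rate at least $1-p-\eps$ and $b=O(\log(1/\eps)/\eps)$.
\end{proof}

\end{document}
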